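\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Optimal error estimates for a penalization method for the three-dimensional motion of a rigid body in an incompressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bost, Cottet and Maitre proved that their penalization method for a free rigid body in a viscous fluid converges along a subsequence as the parameter $\eta$ tends to zero. We determine the order of the method. For $H^1$ initial velocities, and as long as the strong solution exists without contact, every finite energy solution of the penalized problem is within $C\eta^{1/2}$ of it in $L^\infty(L^2)$ and within $C\eta^{1/4}$ in $L^2(H^1)$. Both orders are exact whenever the fluid exerts a shear on the body. We then enlarge the penalized region by a distance $\theta\eta^{1/2}$ and show that exactly one value of $\theta$ removes the leading error. For this value and for smooth solutions, the position and velocity of the body converge with order one.
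\end{abstract}

\section{Introduction}
This paper deals with the accuracy of the method of Bost, Cottet and Maitre \cite{BCM} for a rigid body carried by an incompressible fluid. In this method the fluid and the body form one flow of variable density. In a region called the mask, a force of size $1/\eta$ drives the velocity towards its rigid projection, and this projection moves the mask. Theorem 2.1 of \cite{BCM} states that, on a time interval short enough to exclude contact, a subsequence of penalized solutions converges to a weak solution. It gives no rate. Weak solutions are known by other means to exist for all times \cite{Fe}.

Rates are known for a fixed obstacle. Angot, Bruneau and Fabrie \cite{ABF} obtained the order $\eta^{1/4}$ in the energy norm. Carbou and Fabrie \cite{CF} obtained $\eta^{1/2}$ in the fluid for smooth flows, by a boundary layer expansion. For a body with prescribed motion, convergence is proved in \cite{BDF}. The leading error acts as a slip length of order $\eta^{1/2}$ \cite{NKS}, and it was proposed in \cite{IYHH,HVB} to cancel it by displacing the mask. Hester, Vasil and Burns \cite{HVB} derive the resulting order $\eta$ by formal matched asymptotics and confirm it numerically. We know of no error estimate for the coupled problem of \cite{BCM}, and of no proof of the improved order for a free body.

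Three difficulties arise. The position of the mask is an unknown. The density and the mask are transported by different velocities, and their mismatch is multiplied by $1/\eta$. Finally, $H^1$ data are too rough for the usual layer expansions. For the first we use a volume preserving change of variables, as in the uniqueness proof of Glass and Sueur \cite{GS}. For the second we use a distance-weighted volume error, an idea taken from Fischer and Hensel \cite{FH}, with the weight cut off at the scale of the layer. For the third we replace the expansion by an average of normal translates of the exact solution, which costs no derivative.

Section 2 sets up the problem and states the results. Section 3 proves the rates and their optimality, and Section 4 treats the corrected mask. Section 5 contains final comments. Three technical lemmas are proved in the appendix.

\section{Weak formulation and penalized problem}
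Let $\Omega\subset\R^3$ and $S^0\Subset\Omega$ be smooth bounded domains, with $\Omega\setminus\overline{S^0}$ connected. The densities $\rho_s,\rho_f$ and the viscosity $\mu$ are positive constants, and the force $g$ is smooth on $\overline Q$, where $Q=\Omega\times(0,T)$. We write $\cV$ for the divergence free fields of $H^1_0(\Omega)$, $\cH$ for the closure of $\cV$ in $L^2$, $D$ for the symmetric gradient and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Rigid motions and rigid fields are affine maps, and $|\cdot|$ is any norm on these. As in \cite{BCM}, the initial velocity $u^0\in\cV$ is rigid in $S^0$.

\subsection{The fluid-solid system}
The body is $S(t)=A(t)S^0$, where $A(t)$ is a rigid motion and $A(0)=\mathrm{id}$. Its velocity is $u_s=A'\circ A^{-1}$. We set $\Gamma=\partial S$ and $F=\Omega\setminus\overline S$. We denote by $d$ the signed distance to $\Gamma$, negative in $S$, and put $n=\nabla d$. The density $\rho$ equals $\rho_s$ in $S$ and $\rho_f$ in $F$. For a velocity $U$ and a density $\bar\rho$, let
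\[
\cA(U)=\partial_tU+U\cdot\nabla U-g,\qquad
\Lambda_{\bar\rho}(U,\varphi)=\int_\Omega\bar\rho\,\cA(U)\cdot\varphi+2\mu D(U):D(\varphi).
\]
A \emph{strong solution} on $[0,T]$ satisfies $\overline{S(t)}\subset\Omega$ for all $t\in[0,T]$,
\[
A\in H^2(0,T),\quad u\in L^\infty(0,T;\cV)\cap H^1(0,T;\cH),\quad \int_0^T\|u\|_{H^2(F)}^2+\|p\|_{H^1(F)}^2<\infty,
\]
$u(0)=u^0$, $u=u_s$ in $S$, and, with $a=\cA(u)$ and $\Sigma=2\mu D(u)-pI$,
\begin{equation}\label{fsi}
\rho_fa=\dv\Sigma\ \text{ in }F,\qquad \int_S\rho_sa\cdot\xi=\int_\Gamma\Sigma n\cdot\xi\ \text{ for every rigid field }\xi .
\end{equation}
For every $u^0$ as above, such a solution exists and is unique for some $T>0$ \cite{Ta}. We put
\[
v=u-u_s,\qquad \tau=\partial_nv|_\Gamma\ \text{ (trace from the fluid)},\qquad \Theta^2=\int_0^T\!\!\int_{\Gamma(t)}|\tau|^2 .
\]
Since $v=0$ on $\Gamma$ and $\dv v=0$, the field $\tau$ is tangential and $\Sigma n=-pn+\mu\tau$. Thus $\mu\tau$ is the shear stress on the body.

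\subsection{Penalized problem}
Fix $\theta\ge0$ and let $\ell=\sqrt\eta$. The problem $(P_\eta)$ is
\begin{gather*}
\rho_\eta\cA(u_\eta)-2\mu\dv D(u_\eta)+\nabla p_\eta+\eta^{-1}\rho_\eta H_\eta(u_\eta-u_{\eta,s})=0,\qquad\dv u_\eta=0,\\
\partial_t\rho_\eta+u_\eta\cdot\nabla\rho_\eta=0,\qquad\partial_tH_\eta+u_{\eta,s}\cdot\nabla H_\eta=0,\\
u_\eta(0)=u^0,\qquad\rho_\eta(0)=\rho(0),\qquad H_\eta(0)=1_{M^0},\quad M^0=\{d(\cdot,0)<\theta\ell\}.
\end{gather*}
Here $u_{\eta,s}=\Pi_\eta u_\eta$, where $\Pi_\eta$ is the orthogonal projection onto rigid fields in $L^2(\rho_\eta H_\eta\,dx)$; see \cite[Lemma 3.1]{BCM}. The method of \cite{BCM} is the case $\theta=0$. Taking $\theta>0$ changes the initial mask and nothing else.

A \emph{finite energy solution} has $u_\eta\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$. Its mask is $A_\eta(t)M^0$, where $A_\eta'=u_{\eta,s}\circ A_\eta$ and $A_\eta(0)=\mathrm{id}$. Its density is $\rho_f+(\rho_s-\rho_f)\sigma_\eta$, where $\sigma_\eta\in\{0,1\}$ is the transport of $1_{S^0}$ by $u_\eta$ in the sense of \cite{DL}. Outside $\Omega$ we set $u_\eta=0$ and $\rho_\eta=\rho_f$. With
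\[
\mathcal B_\eta(w,\varphi)=\int2\mu D(w):D(\varphi)+\eta^{-1}\rho_\eta H_\eta(w-\Pi_\eta w)\cdot(\varphi-\Pi_\eta\varphi),
\]
we require, for $\varphi\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$ and almost every $t$,
\begin{align}
\Big[\int\rho_\eta u_\eta\cdot\varphi\Big]_0^t+\int_0^t\mathcal B_\eta(u_\eta,\varphi)&=\int_0^t\!\!\int\rho_\eta u_\eta\cdot(\partial_t\varphi+u_\eta\cdot\nabla\varphi)+\rho_\eta g\cdot\varphi,\label{mom}\\
\Big[\frac12\int\rho_\eta|u_\eta|^2\Big]_0^t+\int_0^t\mathcal B_\eta(u_\eta,u_\eta)&\le\int_0^t\!\!\int\rho_\eta g\cdot u_\eta.\label{en}
\end{align}
This is the class produced by Galerkin approximation (cf.\ \cite[Section 2.2]{BCM}). Our results hold for every such solution.

The boundary layer is described by a function of one variable. Let $\varrho_0(z)$ equal $\rho_s$ for $z<0$ and $\rho_f$ for $z>0$. Let $\varrho=\varrho_01_{z<\theta}$ and $L=-\mu\partial_z^2+\varrho$, and define $f$ by
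\[
Lf=0\ \text{ on }\R,\qquad f(-\infty)=0,\qquad f'=1\ \text{ on }[\theta,\infty).
\]
With $\omega_s=\sqrt{\rho_s/\mu}$ and $\omega_f=\sqrt{\rho_f/\mu}$, we have $f=f(0)e^{\omega_sz}$ for $z\le0$ and $f=z+\lambda$ for $z\ge\theta$, where
\[
\lambda=\lambda(\theta)=\frac{\omega_f+\omega_s\tanh(\omega_f\theta)}{\omega_f\,(\omega_s+\omega_f\tanh(\omega_f\theta))}-\theta .
\]
Since $\lambda(0)>0$, $\lambda'=-\omega_f^2(\lambda+\theta)^2<0$ and $\lambda+\theta$ is bounded, $\lambda$ has a unique zero $\theta_*>0$.

In the following statements the constants depend on $\theta$ and on the strong solution, but not on $\eta$ or on the choice of the penalized solution.

\begin{theorem}\label{T1}
Let $(u,A)$ be a strong solution on $[0,T]$ and let $\theta\ge0$. For small $\eta$, the mask of any finite energy solution of $(P_\eta)$ stays away from $\partial\Omega$ on $[0,T]$, and
\begin{gather*}
\|u_\eta-u\|_{L^\infty(0,T;L^2)}+\|A_\eta-A\|_{W^{1,\infty}(0,T)}+\big\||\rho_\eta-\rho|+|H_\eta-1_S|\big\|_{L^\infty(0,T;L^1)}\le C\eta^{1/2},\\
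\|\nabla(u_\eta-u)\|_{L^2(Q)}\le C\eta^{1/4}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions,
\begin{align}
\|H_\eta(u_\eta-u_{\eta,s})\|_{L^2(Q)}&=\Theta\,\|f\|_{L^2(-\infty,\theta)}\,\eta^{3/4}+O(\eta),\label{as1}\\
\|H_\eta D(u_\eta)\|_{L^2(Q)}&=2^{-1/2}\,\Theta\,\|f'\|_{L^2(-\infty,\theta)}\,\eta^{1/4}+O(\eta^{1/2}).\label{as2}
\end{align}
If $\Theta>0$, there is $c>0$ such that, for small $\eta$,
\[
\|\nabla(u_\eta-u)\|_{L^2(Q)}\ge c\eta^{1/4},\qquad
\|u_\eta-u\|_{L^2(Q)}\ge\begin{cases}c\eta^{1/2}&\text{if }\theta\ne\theta_*,\\ c\eta^{3/4}&\text{if }\theta=\theta_*.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\theta=\theta_*$. Assume moreover that $A$ is smooth on $[0,T]$ and that $u,p$ are smooth on $\{(x,t):x\in\overline{F(t)},\ 0\le t\le T\}$. Then, for small $\eta$,
\[
\|A_\eta-A\|_{W^{1,\infty}(0,T)}+\|1_{\{d>\theta_*\ell\}}(u_\eta-u)\|_{L^2(Q)}\le C\eta,\qquad\|u_\eta-u\|_{L^\infty(0,T;L^2)}\le C\eta^{3/4}.
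\]
\end{theorem}

The first two theorems need no regularity or compatibility of $u^0$ beyond that of \cite{BCM}, and $T$ need not be small. In the third, the initial velocity is not prepared in any way.

Smooth solutions with $\Theta>0$ exist. Take $A=\mathrm{id}$, $p=0$ and a smooth divergence free $u$ in $F$, vanishing on $\partial F$, with $\tau\neq0$. Define $g$ in $F$ by \eqref{fsi}, extend it smoothly, and adjust it inside $S$ to meet the six remaining conditions.

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We write $\ls$ for inequalities up to constants as above, and we take $\ell$ small.

\subsection{Preliminary estimates}
Fix $\delta>0$ such that, at all times, $\{d\le6\delta\}\subset\Omega$ and the coordinates $x=y+sn(y)$, $y\in\Gamma$, are valid for $|s|\le6\delta$. Then $dx=J\,dy\,ds$ with $J=1+O(|s|)$. Functions on $\Gamma$ are extended as constants along the normals. Let $\chi=\chi(d)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|d|\le2\delta$ and supported in $|d|<3\delta$. Put $M=\{d<\theta\ell\}$ and $D_t=\partial_t+u_s\cdot\nabla$, so that $D_td=0$.

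A \emph{pair} $(\varphi,\xi)$ consists of $\varphi\in\cV$ and a rigid field $\xi$. For a pair we write
\[
q=\varphi-\xi,\qquad N^2=N(\varphi,\xi)^2=\|\nabla\varphi\|_2^2+\ell^{-2}\|q\|_{L^2(M)}^2 .
\]
Then $|\xi|\ls\|\varphi\|_2+\ell N$ and $\|q\|_{H^1}\ls N$. With $\psi^*(y)=\sup_{|s|\le(\theta+2)\ell}|\psi(y+sn)|$, we have, for $|s|\le2\delta$,
\begin{equation}\label{tr}
\|q(\cdot+sn)\|_{L^2(\Gamma)}\ls(\ell+|s|)^{1/2}N,\qquad\|q^*\|_{L^2(\Gamma)}\ls\ell^{1/2}N,\qquad\|\psi^*\|_{L^4(\Gamma)}\ls\|\psi\|_{H^1}.
\end{equation}
For the first two, compare $q$ on each normal with its mean over $(-\ell,0)$. For the third, integrate $|\psi^*|^4\ls\int(|\psi|^4+|\psi|^3|\partial_n\psi|)\,ds$ over $\Gamma$ and use $H^1\subset L^6$.

Two identities hold for every pair. If $V\in\cV$, and if $P\in H^1(S)$ equals $p$ on $\Gamma$, then
\begin{align}
2\int D(V):D(\varphi)&=\int\nabla V:\nabla q,\label{korn}\\
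\Lambda_\rho(u,\varphi)&=-\mu\int_\Gamma\tau\cdot q+\int_S(\nabla P+\rho_sa)\cdot q.\label{lam}
\end{align}
The second follows from \eqref{fsi} by integration by parts in $F$ and in $S$.

The next two lemmas are proved in the appendix.

\begin{lemma}\label{geo}
There is $e_0>0$ with the following property. Let $B(t)$ be a Lipschitz path of rigid motions with $e:=|B-A|\le e_0$, and let $e_1=e+|B'-A'|$. There are volume preserving diffeomorphisms $\Psi=\Psi_t$ of $\Omega$, equal to $BA^{-1}$ on $\{d<3\delta\}$ and to the identity near $\partial\Omega$, with
\[
\|\Psi-\mathrm{id}\|_{C^3}\ls e,\qquad\|\partial_t\Psi\|_{C^2}\ls e_1 .
\]
The map $\Psi_*\varphi=(\nabla\Psi\,\varphi)\circ\Psi^{-1}$ is an isomorphism of $\cV$ and of $\cH$, and $\|\Psi_*\varphi-\varphi\|_2\ls e\|\nabla\varphi\|_2$. If $\|\nabla U\|_2+\|\bar\rho\|_\infty\ls1$, then
\begin{equation}\label{geoeq}
|\Lambda_{\bar\rho\circ\Psi^{-1}}(\Psi_*U,\Psi_*\varphi)-\Lambda_{\bar\rho}(U,\varphi)|\ls e(1+\|\partial_tU\|_2)\|\nabla\varphi\|_2+e_1\|\varphi\|_2 .
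\end{equation}
\end{lemma}

\begin{lemma}\label{smo}
There is a field $b$, bounded with all its space derivatives and equal to $u_s$ on $\{d<4\delta\}$, such that, with the notation $\dot\varphi=\partial_t\varphi+b\cdot\nabla\varphi-\varphi\cdot\nabla b$,
\[
\int_0^Tt\,\|\dot u\|_{H^1(\Omega)}^2\,dt<\infty,\qquad(1+\|u\|_\infty)(1+\|\nabla u\|_\infty)\ls1+\|\dot u\|_{H^1(\Omega)} .
\]
\end{lemma}

\subsection{Stability of the penalized problem}
We compare $u_\eta$ with an approximate velocity $U\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$ and an approximate density. Let $h$ be a smooth function on the moving surface $\Gamma(t)$, independent of $\eta$, with $h=0$ at $t=0$. Put
\[
d_h=d-\ell^2\chi h,\qquad\rho_h=\rho_f+(\rho_s-\rho_f)1_{\{d_h<0\}},\qquad Z=U-u_s .
\]
In this section we shall only need $h=0$. We assume that there are $\eps\in(0,\ell]$ and nonnegative functions $\alpha,\beta,\gamma$ of time, which may depend on $\eta$, with
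\[
\int_0^T\big(\alpha+\beta^2+t\gamma^2+\|\partial_tU\|_2^2\big)\,dt\ls1,
\]
such that the following conditions hold.
\begin{itemize}
\item[(H1)] $\|u^0-U(0)\|_2\ls\eps$, \ $N(U,u_s)\ls1$, \ and \ $\|\cA(U)\|_{H^1+L^\infty}+\ell^{-1}\|Z\|_{L^\infty(M)}\ls\gamma$.
\item[(H2)] For every pair, $\big|\Lambda_{\rho_h}(U,\varphi)+\ell^{-2}\int_M\rho_hZ\cdot q\big|\ls\eps(\beta N+\alpha\|\varphi\|_2)$.
\item[(H3)] On $\{|d_h|<\ell\}$, $|D_td_h+Z\cdot\nabla d_h|\ls|d_h|+\eps\ell^{1/2}m(y,t)$, where $\|m\|_{L^2(\Gamma)}\ls\beta$.
\end{itemize}
Apply Lemma \ref{geo} with $B=A_\eta$, and set
\[
\hat u=\Psi_*^{-1}u_\eta,\qquad\hat\rho=\rho_\eta\circ\Psi,\qquad r=\hat u-U .
\]
Note that $\Psi$ maps $M$ rigidly onto the mask. Let $\Pi$ be the projection onto rigid fields in $L^2(M,\hat\rho\,dx)$. It satisfies $|\Pi\psi|\ls\|\psi\|_{L^1(M)}$.

\begin{proposition}\label{stab}
Assume (H1)--(H3). For small $\eta$, we have $e<e_0$ on $[0,T]$ and, almost everywhere in time,
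\[
\|r\|_2+e+\|N(r,\Pi r)\|_{L^2(0,T)}\ls\eps,\qquad|A_\eta'-A'|\ls\eps+\|Z\|_{L^1(M)},\qquad\|\hat\rho-\rho_h\|_1\ls\eps\ell^{1/2}.
\]
\end{proposition}

\begin{proof}
We work on the maximal interval $[0,T']$ on which $e\le e_0$. The symbols $q$ and $N$ refer to the pair $(r,\Pi r)$.

\textbf{Step 1: the density mismatch.} Let
\[
E=\{\sigma_\eta\circ\Psi\ne1_{\{d_h<0\}}\},\qquad\zeta=\max(-1,\min(1,d_h/\ell)),\qquad G=\int_E|\zeta| ,
\]
and $E_0=E\cap\{|d_h|<\ell\}$. Then $|E\setminus E_0|\le G$. Let $j(y)$ be the length of the section of $E_0$ by the normal at $y$. A subset of $\R$ of length $j$ has first absolute moment at least $j^2/4$ about any point. Hence $\|j\|_{L^2(\Gamma)}^2\ls\ell G$, and for every $\psi$
\begin{equation}\label{E}
\int_{E_0}|\psi|\ls(\ell G)^{1/2}\|\psi^*\|_{L^2(\Gamma)},\qquad\int_{E\setminus E_0}|\psi|\le G^{1/2}\|\psi\|_2 .
\end{equation}
Together with \eqref{tr} and (H1), this gives
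\begin{equation}\label{E2}
\int_{E_0\cup(E\cap M)}|q|\ls\ell G^{1/2}N,\qquad\int_{E\cap M}|Z|\ls\ell G^{1/2},\qquad\int_E|\cA(U)||r|\ls\gamma G^{1/2}N.
\end{equation}
For the second bound we applied \eqref{tr} to the pair $(U,u_s)$, and for the third we estimated both factors in $L^4$.

Taking $\varphi=0$ in (H2) gives $|\int_M\rho_hZ\cdot\xi|\ls\eps\ell\beta|\xi|$ for all rigid $\xi$. Since $\hat\rho=\rho_h$ outside $E$, \eqref{E2} yields
\begin{equation}\label{PZ}
|\Pi Z|\ls\ell(\eps\beta+G^{1/2}).
\end{equation}

\textbf{Step 2: evolution of $G$.} With $\tilde\zeta=\zeta\circ\Psi^{-1}$, we have $G=\int\sigma_\eta\tilde\zeta-\int\min(\tilde\zeta,0)$ and $G(0)=0$. The transport equation for $\sigma_\eta$ and the identity $\int u_\eta\cdot\nabla\min(\tilde\zeta,0)=0$ give
\[
G'=\int(\sigma_\eta-1_{\{\tilde\zeta<0\}})(\partial_t\tilde\zeta+u_\eta\cdot\nabla\tilde\zeta).
\]
On the support of $\nabla\zeta$ we have $\Psi=A_\eta A^{-1}$, so that $(\partial_t+u_{\eta,s}\cdot\nabla)\tilde\zeta=(D_t\zeta)\circ\Psi^{-1}$. There the pullback of $u_\eta-u_{\eta,s}$ is
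\begin{equation}\label{slip}
\hat u-\Pi\hat u=Z+q-\Pi Z .
\end{equation}
Using (H3) and \eqref{E}--\eqref{PZ}, we obtain
\[
G'\ls\ell^{-1}\int_{E_0}\big(|d_h|+\eps\ell^{1/2}m+|q|+|\Pi Z|\big)\ls G+G^{1/2}(\eps\beta+N).
\]
The Gronwall and Cauchy--Schwarz inequalities then give
\begin{equation}\label{G}
G(t)\ls t\Big(\eps^2+\int_0^tN^2\Big).
\end{equation}
The factor $t$ will compensate for the singularity of $\gamma$.

\textbf{Step 3: relative energy.} Let $\tilde U=\Psi_*U$ and $\tilde r=\Psi_*r=u_\eta-\tilde U$. We combine \eqref{en}, \eqref{mom} with $\varphi=\tilde U$, and the equation of $\rho_\eta$ tested with $|\tilde U|^2/2$. This gives
\[
\Big[\frac12\int\rho_\eta|\tilde r|^2\Big]_0^t+\int_0^t\mathcal B_\eta(\tilde r,\tilde r)\le-\int_0^t\Big(\Lambda_{\rho_\eta}(\tilde U,\tilde r)+\ell^{-2}\int_M\hat\rho Z\cdot q+\int\rho_\eta(\tilde r\cdot\nabla\tilde U)\cdot\tilde r\Big).
\]
In the penalty term we used that $q$ is orthogonal to rigid fields in $L^2(M,\hat\rho\,dx)$.

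By \eqref{korn}, $\mathcal B_\eta(\tilde r,\tilde r)\ge cN^2$. The last term is $O(\|r\|_4^2)=O(\|r\|_2^{1/2}N^{3/2})$. By \eqref{geoeq} we may replace $\Lambda_{\rho_\eta}(\tilde U,\tilde r)$ by $\Lambda_{\hat\rho}(U,r)$. Replacing next $\hat\rho$ by $\rho_h$ costs, by \eqref{E2} and (H1), at most
\[
C\int_E|\cA(U)||r|+C\ell^{-2}\|Z\|_{L^\infty(M)}\int_{E\cap M}|q|\ls\gamma G^{1/2}N .
\]
What remains is the expression in (H2). Young's inequality therefore gives
\begin{equation}\label{re}
\|r(t)\|_2^2+\int_0^tN^2\ls\eps^2+\int_0^t\Big(\gamma^2G+(1+\|\partial_tU\|_2^2)e^2+e_1^2+\|r\|_2^2+\eps\alpha\|r\|_2\Big).
\end{equation}

\textbf{Step 4: the motion of the mask.} The field $u_{\eta,s}$ is the image of $u_s+\Pi Z+\Pi r$ under $A_\eta A^{-1}$. Hence
\[
e_1\ls e+\|r\|_2+|\Pi Z|,\qquad e(t)^2\ls\int_0^te_1^2 .
\]
Let $\mathcal E(t)=\eps^2+\operatorname{ess\,sup}_{(0,t)}(\|r\|_2^2+e^2)+\int_0^tN^2$. From \eqref{PZ}, \eqref{G} and \eqref{re},
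\[
\mathcal E(t)\ls\eps^2+\eps\,\mathcal E(t)^{1/2}+\int_0^t\big(1+\|\partial_tU\|_2^2+t'\gamma^2\big)\mathcal E\,dt' .
\]
Thus $\mathcal E\ls\eps^2$. In particular $e<e_0$ for small $\eta$, so that $T'=T$. Finally $|E|\ls G+(\ell G)^{1/2}\ls\eps\ell^{1/2}$.
\end{proof}

\subsection{Construction of an approximate solution}\label{s33}
The function $k=f''=\varrho f/\mu$ is a probability density on $(-\infty,\theta]$ with exponential decay, and
\[
f(z)=\int(z-s)_+k(s)\,ds,\qquad\lambda=-\int s\,k(s)\,ds .
\]
So the layer profile is an average of translates of the unpenalized profile $z_+$. We form the same average of $v$.

Let $\Phi_s$ be the flow of $\chi n$ at fixed time, and let $T_s\psi=\det(\nabla\Phi_s)(\nabla\Phi_s)^{-1}\psi\circ\Phi_s$. This map preserves divergence free fields. With $k_\ell=k1_{s>-\delta/\ell}$, define
\[
\cK\psi=\int k_\ell(s)(T_{-\ell s}\psi-\psi)\,ds,\qquad W=\cK v,\qquad U=u+W .
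\]
The operator $\cK$ and its $L^2$ adjoint act only within $\operatorname{supp}\chi$. They are bounded on $L^p$ and $W^{1,p}$, $1\le p\le\infty$, uniformly in $\ell$, and
\begin{equation}\label{K}
\|\cK\psi\|_2+\|\cK^*\psi\|_2\ls\ell\|\psi\|_{H^1}.
\end{equation}
In the frame of the body, $\cK$ is independent of time and the dot is the time derivative. Hence $\dot W=\cK\dot v$, where, on $\{d<4\delta\}$, the field $\dot v=\dot u-\partial_tu_s$ vanishes in $S$. Norms of $\dot v$ are taken on that set.

\begin{lemma}\label{cons}
Conditions (H1)--(H3) hold with $h=0$, $\eps=\ell$ and
\[
\beta=1+\|u\|_{H^2(F)}+\|p\|_{H^1(F)}+\|\partial_tu\|_2+|A''|,\qquad\gamma=\beta+\|\dot u\|_{H^1},\qquad\alpha=(\beta\gamma)^{1/2}.
\]
Moreover $Z=0$ for $d\le-\delta$. At $x=y+\ell zn$ with $-\delta/\ell<z\le\theta+2$,
\begin{equation}\label{P}
|Z-\ell f(z)\tau|+\ell\,|\nabla Z-f'(z)\tau\otimes n|\ls\ell^{3/2}e^{-c|z|}m(y),\qquad\|m\|_{L^2(\Gamma)}\ls\beta .
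\end{equation}
\end{lemma}

\begin{proof}
We have $\int\beta^2+t\gamma^2<\infty$ by Lemma \ref{smo}, and then $\int\alpha<\infty$ by H\"older's inequality. Also $\|\dot v\|_{L^2}+\|\partial_tU\|_2\ls\beta$ and $\|\dot v\|_{H^1}\ls\gamma$.

\textbf{Step 1: the profile.} Let $m(y)^2=|\tau(y)|^2+\int_0^{2\delta}|\nabla^2v(y+sn)|^2ds$. For $0<s<2\delta$,
\[
|v(y+sn)-s\tau|\le s^{3/2}m,\qquad|\nabla v(y+sn)-\tau\otimes n|\le s^{1/2}m,
\]
while $v=0$ in $S$. Up to a factor $1+O(e^{-c/\ell})$ on $v$ and the corresponding truncation of $k$, the field $Z=v+W$ is the $k$-average of $T_{-\ell s}v$; precisely,
\[
Z=\int k_\ell(s)\,T_{-\ell s}v\,ds+O(e^{-c/\ell})\,v .
\]
In the range of \eqref{P} we have $\Phi_{-\ell s}(x)=y+\ell(z-s)n$. The field $T_{-\ell s}v$ differs from $v\circ\Phi_{-\ell s}$ by $O(\ell|s|)\,|v|\circ\Phi_{-\ell s}$. Its gradient differs from $(\nabla v)\circ\Phi_{-\ell s}$ by $O(\ell|s|)(|v|+|\nabla v|)\circ\Phi_{-\ell s}$. Only $s<z$ contributes, so integration against $k_\ell$ gives \eqref{P}. Since $\tau\cdot n=0$, (H3) follows.

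\textbf{Step 2: (H1).} By \eqref{K}, $\|W\|_2\ls\ell$ at all times. Since $v=0$ in $S$, we have $\|v\|_{L^2(M)}\ls\ell$ and $|v|\le d_+\|\nabla v\|_\infty$. Thus $N(U,u_s)\ls1$ and $\|Z\|_{L^\infty(M)}\ls\ell\|\nabla v\|_\infty\ls\ell\gamma$. Finally
\[
\cA(U)=(\dot U+U\cdot\nabla b-g)+(U-b)\cdot\nabla U .
\]
The first term is $O(\gamma)$ in $H^1$. The second is $O(\gamma)$ in $L^\infty$ by Lemma \ref{smo}.

\textbf{Step 3: the inertial terms in (H2).} We have
\[
\cA(U)-a=\cK\dot v+v\cdot\nabla W+W\cdot\nabla(b+U).
\]
Tested with $\rho\varphi$, the last term is bounded by $C\|W\|_2\|\nabla(b+U)\|_3\|\varphi\|_6\ls\ell\beta N$. Since $\rho v=\rho_fv$, the second gives $-\rho_f\int(v\cdot\nabla\varphi)\cdot W=O(\ell\beta N)$. For the first,
\[
\int\rho\,\cK\dot v\cdot\varphi=\rho_f\int\dot v\cdot\cK^*\varphi+(\rho_s-\rho_f)\int_S\cK\dot v\cdot\big((\varphi-\xi')+\xi'\big),
\]
where $\xi'$ is the $L^2(M)$ projection of $\varphi$ onto rigid fields. We have $\|\varphi-\xi'\|_{L^2(M)}\le\ell N$ and $|\xi'|\ls\|\varphi\|_2$. As $\dot v=0$ in $S$, the trace inequality gives
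\[
\|\cK\dot v\|_{L^1(S)}\ls\ell\sup_{0<s<\delta}\|\dot v(\cdot+sn)\|_{L^1(\Gamma)}\ls\ell\|\dot v\|_{L^2}^{1/2}\|\dot v\|_{H^1}^{1/2}\ls\ell\alpha .
\]
With \eqref{K}, we conclude that $|\int\rho(\cA(U)-a)\cdot\varphi|\ls\ell(\beta N+\alpha\|\varphi\|_2)$.

\textbf{Step 4: the viscous and penalty terms.} For $|s|\le\delta$, a change of variables gives
\[
\int\nabla(T_sv-v):\nabla q=\int\nabla v:\nabla(q\circ\Phi_{-s}-q)+O(|s|N).
\]
We integrate by parts in $F$ and use $\|q\circ\Phi_{-s}-q\|_2\ls|s|N$. The right-hand side becomes
\[
-\int_\Gamma\tau\cdot(q(y-sn)-q(y))\,dy+O(|s|\beta N).
\]
In \eqref{lam} choose $P$ with $\|P\|_{H^1(S)}\ls\beta$. The integral over $S$ is then $O(\ell\beta N)$. With \eqref{korn}, we obtain
\[
\Lambda_\rho(u,\varphi)+2\mu\int D(W):D(\varphi)=-\mu\int k_\ell(z)\int_\Gamma\tau\cdot q(y+\ell zn)\,dy\,dz+O(\ell\beta N).
\]
On the other hand, \eqref{P} and \eqref{tr} give
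\[
\ell^{-2}\int_M\rho Z\cdot q=\int_{-\delta/\ell}^\theta\varrho(z)f(z)\int_\Gamma\tau\cdot q(y+\ell zn)\,dy\,dz+O(\ell\beta N).
\]
The main terms cancel because $\varrho f=\mu k$. This proves (H2).
\end{proof}

\subsection{Upper and lower bounds}
\begin{proof}[Proof of Theorem \ref{T1}]
We apply Proposition \ref{stab} with $\eps=\ell$. It keeps the mask away from $\partial\Omega$. Since $\|Z\|_{L^1(M)}\ls\ell$, it also gives the bounds on $A_\eta$, $\rho_\eta$ and $H_\eta$. Next,
\[
u_\eta-u=\Psi_*r+\Psi_*W+(\Psi_*u-u),
\]
and each term is $O(\ell)$ in $L^\infty(0,T;L^2)$.

For the gradient, write $\nabla v=1_FK$ with $\|K\|_{H^1(\R^3)}\ls\beta$. Let $\Phi$ be $\Phi_{\pm s}$, or $\Psi^{-1}$ with $s=e$. Then
\[
\|(1_FK)\circ\Phi-1_FK\|_2\ls s\|\nabla K\|_{L^2}+\|K\|_{L^2(|d|\le Cs)}\ls s^{1/2}\beta .
\]
Hence $\|\nabla W\|_2+\|\nabla(\Psi_*u-u)\|_2\ls\ell^{1/2}\beta$, while $\|\nabla r\|_{L^2(Q)}\ls\ell$.
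\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{P}, $|\Pi Z|\ls\|Z\|_{L^1(M)}\ls\ell^2\beta$. By Proposition \ref{stab}, $q=r-\Pi r$ is $O(\ell^2)$ in $L^2(0,T;L^2(M))$ and $\nabla r$ is $O(\ell)$ in $L^2(Q)$. So \eqref{as1} follows from \eqref{slip} and \eqref{P}. Likewise \eqref{as2} follows from \eqref{P}, since $D(\hat u)=D(Z)+D(r)$ and the symmetric part of $\tau\otimes n$ has squared norm $|\tau|^2/2$.

Let $\Theta>0$. Since $e\ls\ell$, there is a constant $R$ such that $\Psi$ maps $M_R=\{d<-R\ell\}$ into $S$, where $u$ is rigid. Therefore
\begin{align*}
\|D(u_\eta-u)\|_2&\ge\|D(Z)\|_{L^2(M_R)}-\|\nabla r\|_2,\\
\|u_\eta-u\|_2&\ge\inf_{\xi\ \mathrm{rigid}}\|Z+q-\xi\|_{L^2(M_R)}\ge\|Z\|_{L^2(M_R)}-C\|Z\|_{L^1(M)}-\|q\|_{L^2(M)} .
\end{align*}
We take $L^2$ norms in time and use \eqref{P}. As $f$ and $f'$ are positive, this gives the lower bounds $c\ell^{1/2}$ and $c\ell^{3/2}$ for every $\theta$.

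Now let $\lambda\ne0$, and suppose that $\|u_\eta-u\|_{L^2(Q)}=o(\ell)$ along a sequence of solutions. The intersection of $S(t)$ with the mask contains a ball of fixed radius. On this ball, \eqref{as1} shows that $u_{\eta,s}-u_s=o(\ell)$ in $L^2(0,T)$. Hence $\sup_te=o(\ell)$, and $r+W=\hat u-u=o(\ell)$ in $L^2(Q)$. With $X=\chi n$, dominated convergence gives
\[
W/\ell\to\lambda v_X\ \text{ in }L^2(Q),\qquad v_X:=\partial_sT_sv|_{s=0}=X\cdot\nabla v-v\cdot\nabla X+(\dv X)v .
\]
Since $r/\ell$ is bounded in $L^2(0,T;H^1(\Omega))$, it follows that $v_X\in H^1(\Omega)$ for almost every $t$. But $v_X$ vanishes in $S$, and its trace from the fluid is $\tau$. Thus $\tau=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}
Here $\theta=\theta_*$, so that $f_0=f-z_+$ vanishes for $z\ge\theta$. We construct $U$ and $h$ satisfying (H1)--(H3) with $\eps=\ell^2$. Smooth fields are smooth in $(x,t)$ and independent of $\ell$.

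\subsection{Boundary layer correctors}
A \emph{layer profile} is a function $\nu(z)$ which vanishes for $z>\theta$ and is $O(e^{-c|z|})$. A \emph{layer measure} is a layer profile plus a multiple of $\delta_0$. For a layer measure $\nu$, a smooth field $B$ on $\Gamma$ and a pair $(\varphi,\xi)$, put
\[
\langle\nu,B\rangle=\int_{z>-\delta/\ell}\int_\Gamma B(y)\cdot q(y+\ell zn)\,dy\,\nu(dz),\qquad\mathfrak a(V)=\mu\int\nabla V:\nabla q+\ell^{-2}\int_M\rho V\cdot q .
\]
Let $\psi$ be smooth and supported in $\operatorname{supp}\chi$. Taylor's formula for $J\psi$ and \eqref{tr} give
\begin{equation}\label{lay}
\int\nu(d/\ell)\,\psi\cdot q=\ell\langle\nu,\psi|_\Gamma\rangle+O(\ell^{5/2}N),\qquad|\langle\nu,B\rangle|\ls\ell^{1/2}N .
\end{equation}
With profiles evaluated at $z=d/\ell$, we also have
\begin{equation}\label{op}
(-\mu\Delta+\ell^{-2}\rho1_M)(w\psi)=\ell^{-2}(Lw)\psi-\mu\ell^{-1}w'(2\partial_n\psi+\psi\Delta d)-\mu w\Delta\psi .
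\end{equation}
For tangential $B$ and $\bar w(z)=\int_{-\infty}^zw$, define the divergence free field
\[
V[w,B]=\ell^2\curl(\bar w\,\chi B\times n)=\ell w\chi B+\ell^2\bar w\,C_B,\qquad C_B=\curl(\chi B\times n).
\]

If $\nu$ is a layer measure, the equation $Lw=\nu$ has a Lipschitz solution which is constant on $[\theta,\infty)$ and decays exponentially at $-\infty$, together with $w'$. Indeed, one solves the coercive Neumann problem on $(-\infty,\theta)$, and the decay follows from variation of constants on $z<0$. We call this solution $L^{-1}\nu$.

\begin{lemma}\label{inv}
Let $B_\parallel$ be the tangential part of $B$, and let $V=V[L^{-1}\nu,B_\parallel]$. Then $\mathfrak a(V)=\langle\nu,B\rangle+O(\ell N)$.
\end{lemma}
\begin{proof}
Let $w=L^{-1}\nu$ and apply \eqref{op} to both terms of $V$. The term $\ell^{-1}\nu\chi B_\parallel$ gives $\langle\nu,B_\parallel\rangle+O(\ell^{3/2}N)$. The functions $w'$ and $L\bar w$ are layer profiles, so their terms give $O(\ell^{3/2}N)$. The remaining terms are $O(\ell)$ pointwise.

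For the normal part $B_nn$, we use $\dv q=0$. For $-\delta/\ell<z\le\theta$,
\[
\int_\Gamma B_n\,n\cdot q(y+\ell zn)\,dy=\int_{d<\ell z}\nabla(\chi B_n/J)\cdot q=O(\ell N).\qedhere
\]
\end{proof}

\subsection{The approximate solution and its interface}
\textbf{First layer.} Let $W_1=V[f_0,\tau]$. Since $Lf_0=\mu\delta_0-\varrho z_+$, the leading term of \eqref{op} for $W_1$ is $\mu\tau\delta_\Gamma-\ell^{-2}\varrho\,d_+\tau$. We add $\ell^{-2}\varrho v$, where $v-d_+\tau=d_+^2v_2$ with $v_2$ smooth. The terms of order one then carry the layer profiles $\varrho z_+^2$, $f_0'$ and $L\bar f_0$. The terms of order $\ell$ carry the layer profile $f_0$, and the rest is $O(\ell^2)$ because $\bar f_0$ is bounded. These last two facts use $\lambda=0$. By \eqref{lay},
\begin{equation}\label{w1}
\mathfrak a(W_1)+\ell^{-2}\int_M\rho v\cdot q=\mu\int_\Gamma\tau\cdot q+\ell\sum_{i=1}^3\langle\nu_i,B_i\rangle+O(\ell^2N),
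\end{equation}
with layer profiles $\nu_i$ and smooth fields $B_i$.

\textbf{Flow inside the body.} In \eqref{lam}, let $P$ solve $\Delta P=-\rho_s\dv a$ in $S$ with $P=p$ on $\Gamma$. The field $Y=-a-\nabla P/\rho_s$ is smooth and divergence free in $\overline S$. Since $\Gamma$ is connected and $Y$ has zero flux, we can extend $Y$, in the frame of the body, to a smooth divergence free field supported in $\{d<3\delta\}$. Then
\begin{equation}\label{darcy}
\Lambda_\rho(u,\varphi)+\mathfrak a(\ell^2Y)=-\mu\int_\Gamma\tau\cdot q+\ell\langle\nu_4,B_4\rangle+O(\ell^2N),
\end{equation}
where $\nu_4=\rho_f1_{(0,\theta)}$ and $B_4=Y|_\Gamma$.

\textbf{The density interface.} The correctors have a normal velocity of order $\ell^2$ on $\Gamma$. We follow it by setting
\[
D_th=(\bar f_0(0)C_\tau+Y)\cdot n\ \text{ on }\Gamma,\qquad h|_{t=0}=0 .
\]
Put $\nu_5=\delta_0$ and $B_5=(\rho_s-\rho_f)f(0)h\tau$. Let $V$ be the sum of the five fields given by Lemma \ref{inv} for $(\nu_i,-B_i)$. We define
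\[
W=W_1+\ell^2Y+\ell V,\qquad U_1=u+W,\qquad Z_1=U_1-u_s .
\]
The explicit formulas show that
\begin{equation}\label{pw}
|W|+|D_tW|\ls\ell e^{-c|d|/\ell}+\ell^2,\qquad|\nabla W|\ls e^{-c|d|/\ell}+\ell^2 .
\end{equation}
In particular $\nabla U_1$ and $\cA(U_1)$ are bounded, $|Z_1|\ls\ell$ on $M$, and $\|Z_1\|_{L^1(M)}\ls\ell^2$.

We check (H2) for $U_1$. As $|v|\ls|d|$, the difference $\cA(U_1)-a=D_tW+v\cdot\nabla W+W\cdot\nabla U_1$ is $O(\ell e^{-c|d|/\ell}+\ell^2)$. The function $\rho_h-\rho$ is supported in a set $\{|d|\le C\ell^2\}$, which lies in $M$ because $\theta>0$. The trace inequality therefore gives
\[
\int\rho_h\cA(U_1)\cdot\varphi=\int\rho a\cdot\varphi+O(\ell^2N).
\]
On the same set, $Z_1=\ell f(0)\tau+O(\ell^2)$, and $\|q(\cdot+sn)-q\|_{L^2(\Gamma)}\ls\ell N$ for $|s|\le C\ell^2$. Hence
\[
\ell^{-2}\int_M(\rho_h-\rho)Z_1\cdot q=\frac{\rho_s-\rho_f}{\ell^2}\int_\Gamma\int_0^{\ell^2h}Z_1\cdot q\,J\,ds\,dy=\ell\langle\nu_5,B_5\rangle+O(\ell^2N).
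\]
We add these two identities to \eqref{w1} and \eqref{darcy}, and use \eqref{korn} and the choice of $V$. The left-hand side of (H2) for $U_1$ is then $O(\ell^2N)$.

For (H3), note that on $\{|d_h|<\ell\}$ we have $D_td_h=-\ell^2D_th$ and $\nabla d_h=n+O(\ell^2)$. Moreover
\[
Z_1\cdot n=O(d^2)+\ell^2(\bar f_0(d/\ell)C_\tau+Y)\cdot n+O(\ell^3).
\]
By the choice of $h$,
\[
|D_td_h+Z_1\cdot\nabla d_h|\ls\ell|d|+\ell^3\ls|d_h|+\ell^3 .
\]
So $U_1$ satisfies all the conditions with $\eps=\ell^2$, except the first one in (H1): $W_1(0)$ can be of size $\ell^{3/2}$ in $L^2$.

\subsection{The initial layer}
Let $w(z,\vs)$ solve $\varrho_0\partial_\vs w+Lw=0$ on $\R\times(0,\infty)$, with $w(\cdot,0)=-f_0$. Write $\langle\vs\rangle=1+\vs$ and $\kappa=\vs^{-1/4}\langle\vs\rangle^{-1}$. The following lemma is proved in the appendix.

\begin{lemma}\label{heat}
With norms taken in $z$, we have $\int_0^\infty\|\partial_\vs w\|_{L^2}^2\,d\vs<\infty$ and
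\begin{gather*}
\|w\|_{L^2}\ls\langle\vs\rangle^{-3/4},\qquad\|w'\|_{L^2}\ls\langle\vs\rangle^{-5/4},\qquad|w|+|\bar w|\ls\langle\vs\rangle^{-5/4}e^{cz}\ \text{ for }z\le\theta+2,\\
\|w'\|_{L^\infty}+\|\partial_\vs\bar w\|_{L^\infty}\ls\kappa,\qquad\|\partial_\vs w\|_{L^\infty}\ls\vs^{-3/4}\langle\vs\rangle^{-5/4}.
\end{gather*}
\end{lemma}

Set $\vs=t/\ell^2$, $V_0=V[w(\cdot,\vs),\tau]$ and $U=U_1+V_0$. Then $U(0)-u^0=\ell^2Y+\ell V=O(\ell^2)$.

For $t\le T$ we have $\ell\ls\langle\vs\rangle^{-1/2}$. The lemma gives $|w|\ls\langle\vs\rangle^{-1}$, and $|\bar w|\ls\ell^{-1/2}\langle\vs\rangle^{-3/4}$ on $\operatorname{supp}\chi$. Consequently
\begin{equation}\label{V0}
\begin{gathered}
|V_0|\ls\ell\langle\vs\rangle^{-1}\ls\kappa,\qquad|\nabla V_0|\ls\kappa,\qquad|D_tV_0|\ls\ell^{-1}|\partial_\vs w|+\kappa,\\
\|V_0\|_2\ls\ell^{3/2}\langle\vs\rangle^{-3/4},\qquad\|\nabla V_0\|_2\ls1,\qquad\|V_0\|_{L^1(M)}\ls\ell^2\langle\vs\rangle^{-5/4}.
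\end{gathered}
\end{equation}
We choose
\[
\alpha=\ell^{-2}\kappa,\qquad\beta=1+\ell^{-1}\langle\vs\rangle^{-5/4},\qquad\gamma=1+\kappa+\ell^{-1}\vs^{-3/4}\langle\vs\rangle^{-5/4}.
\]
Since $dt=\ell^2d\vs$, the integral of $\alpha+\beta^2+t\gamma^2+\|\partial_tU\|_2^2$ is bounded. Condition (H1) follows from \eqref{pw} and \eqref{V0}. Condition (H3) persists, because $|V_0\cdot\nabla d_h|\ls\ell^2\langle\vs\rangle^{-5/4}+\ell^3\ls\ell^3\beta$ on $\{|d_h|<\ell\}$.

It remains to estimate the contribution of $V_0$ to (H2). By \eqref{op} and the equation for $w$,
\[
|\rho D_tV_0-\mu\Delta V_0+\ell^{-2}\rho1_MV_0|\ls|w'|+|\partial_\vs\bar w|+\varrho|\bar w|+\ell|w|+\ell^2|\bar w|\ls\kappa .
\]
The new convective terms $Z_1\cdot\nabla V_0+V_0\cdot\nabla U$ are also $O(\kappa)$. Tested with $\varphi$, all these terms give $O(\ell^2\alpha\|\varphi\|_2)$. The penalty term is tested with $q=\varphi-\xi$, which adds
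\[
\ell^{-2}\|V_0\|_{L^1(M)}|\xi|\ls\langle\vs\rangle^{-5/4}(\|\varphi\|_2+\ell N)\ls\ell^2(\alpha\|\varphi\|_2+\beta N).
\]
Finally $|h|\ls t$. So replacing $\rho$ by $\rho_h$ in the terms containing $D_tV_0$ and $\ell^{-2}V_0$ costs
\[
C\ell^2t\,(\|D_tV_0\|_\infty+\ell^{-2}\|V_0\|_\infty)N\ls\ell^2N .
\]

Proposition \ref{stab} now applies with $\eps=\ell^2$. As $\|Z\|_{L^1(M)}\ls\ell^2$, it gives $|A_\eta-A|+|A_\eta'-A'|\ls\eta$. Moreover
\[
u_\eta-u=\Psi_*r+(\Psi_*U-U)+W+V_0=\ell f_0(d/\ell)\chi\tau+V_0+O(\ell^2)\quad\text{in }L^\infty(0,T;L^2).
\]
The first two terms on the right are $O(\ell^{3/2})$ in $L^\infty(0,T;L^2)$. The first vanishes for $d>\theta\ell$, and $\|V_0\|_{L^2(Q)}\ls\ell^{5/2}$ by \eqref{V0}. This proves Theorem \ref{T3}.\qed

\section{Conclusion}
When the fluid exerts a shear on the body, the method of \cite{BCM} has order exactly $1/2$ in $L^2$ and $1/4$ in $H^1$. For smooth solutions, enlarging the mask by $\theta_*\sqrt\eta$ gives order one for the motion of the body. It also gives order $3/4$ in $L^2(\Omega)$, which no choice of $\theta$ can improve. For equal densities $\theta_*=\sqrt{\mu/\rho_f}$, which is the shift of \cite{IYHH,HVB}. In general $\theta_*$ depends on both densities.

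For $\theta=0$, formula \eqref{as2} reads $\|H_\eta D(u_\eta)\|_{L^2(Q)}\sim\frac12\Theta(\mu\eta/\rho_s)^{1/4}$. The two-dimensional computations in \cite[Table 1]{BCM} show order one for the deformation in the body. There is no conflict, since they use a fixed mesh that is coarser than the layer width $\sqrt{\mu\eta/\rho_s}$.

Our estimates stop at a singularity of the strong solution or at a contact. After a singularity and before contact, the compactness argument of \cite{BCM} remains the relevant tool. We have not determined whether the corrected mask gives order one for the trajectory under the sole assumptions of Theorem \ref{T1}.

\section{Appendix}
\paragraph{Proof of Lemma \ref{geo}.}
For a rigid field $\xi=\xi_0+\omega\times x$, let
\[
X[\xi]=\curl\big(\chi_1(d)\,(\tfrac12\xi_0\times x-\tfrac12|x|^2\omega)\big),
\]
where $\chi_1$ is smooth, equals $1$ for $d\le4\delta$ and vanishes for $d\ge5\delta$. This field is divergence free and equals $\xi$ on $\{d<4\delta\}$. For small $e$, write $BA^{-1}=\exp\xi$ with $|\xi|\ls e$ and $|\xi'|\ls e_1$. Let $\Psi$ be the time one flow of $X[\xi]$. It depends smoothly on $(x,A,\xi)$ and is the identity when $\xi=0$. This gives the bounds on $\Psi$ and the properties of $\Psi_*$. For $\tilde U=\Psi_*U$,
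\begin{align*}
(\partial_t\tilde U)\circ\Psi&=\nabla\Psi\,\partial_tU+(\nabla\partial_t\Psi)U-(\nabla\tilde U\circ\Psi)\,\partial_t\Psi,\\
(\tilde U\cdot\nabla\tilde U)\circ\Psi&=\nabla\Psi\,(U\cdot\nabla U)+\nabla^2\Psi(U,U),\\
(\nabla\tilde U)\circ\Psi&=\nabla U+O(e)(|U|+|\nabla U|).
\end{align*}
Since $\|U\cdot\nabla U\|_{3/2}+\|U\|_6\ls1$ and $g\circ\Psi-g=O(e)$, the change of variables $\Psi$ gives \eqref{geoeq}.\qed

\paragraph{Proof of Lemma \ref{smo}.}
Take $b=X[u_s]$, and let $\beta$ be as in Lemma \ref{cons}. For a small shift $s>0$, apply Lemma \ref{geo} on $[0,T-s]$ with $B(t)=A(t+s)$. Then $e\ls s$ and $\int e_1^2\ls s^2$, because $A\in H^2$. Let $\rho^s=\rho(\cdot+s)$ and $r=u(\cdot+s)-\Psi_*u$.

The field $r$ is rigid in $S(t+s)$, and $\Psi_*^{-1}r$ is rigid in $S(t)$. By \eqref{lam}, $\Lambda_\rho(u,\cdot)$ vanishes on fields which are rigid in the body. Using this at the times $t+s$ and $t$, we obtain from \eqref{geoeq}
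\begin{align*}
\frac12\frac d{dt}\int\rho^s|r|^2+\mu\|\nabla r\|_2^2&=-\Lambda_{\rho^s}(\Psi_*u,r)+\int\rho^s\big(g(\cdot+s)-g-r\cdot\nabla\Psi_*u\big)\cdot r\\
&\le\frac\mu2\|\nabla r\|_2^2+C\big(s^2\beta^2+e_1^2+\|r\|_2^2\big).
\end{align*}
Since $\partial_tu\in L^2(Q)$, we have $\int\|r\|_2^2\,dt\ls s^2$. Multiplying by $t$ and integrating, we get $\int t\|\nabla r\|_2^2\,dt\ls s^2$. As $s\to0$, $\Psi=\mathrm{id}+sb+o(s)$ in $C^2$, so that $r/s\to\dot u$ in distributions. This proves the first assertion.

Let $K=1+\|u\|_{W^{2,6}(F)}$. The Gagliardo--Nirenberg inequalities and the bound on $\|\nabla u\|_2$ give
\[
\|\nabla u\|_\infty\ls K^{3/4},\qquad\|u\|_\infty\ls\|\nabla u\|_\infty^{1/3}\ls K^{1/4}.
\]
For almost every $t$, the fields $\partial_tu$ and $u\cdot\nabla u$ belong to $L^6$. We use the $W^{2,6}$ estimate for the steady Stokes problem with Dirichlet data \cite[Chapter I, Section 2]{Te}, which is uniform over the compact family of domains $F(t)$. It shows that $K$ is finite and that
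\[
K\ls1+\|\partial_tu\|_6+\|u\cdot\nabla u\|_6\ls\|\dot u\|_{H^1}+K^{3/4}.
\]
Hence $K\ls1+\|\dot u\|_{H^1}$, and the second assertion follows.\qed

\paragraph{Proof of Lemma \ref{heat}.}
The operator $\mathsf H=\varrho_0^{-1}L$ is self-adjoint and nonnegative in $L^2(\varrho_0dz)$, with form $\int\mu w'^2+\varrho w^2$. We have $w=-e^{-\vs\mathsf H}f_0$, and $f_0\in H^1$ lies in the form domain. This gives $\int\|\partial_\vs w\|_{L^2}^2<\infty$, and $\|\mathsf H^{i/2}w\|_{L^2}\ls\vs^{-(i-1)/2}$ for $i=1,2,3$.

Let $j_R$ be $L^{-1}(\varrho_0f_0)$ multiplied by a cutoff at scale $R\ge\theta+1$, equal to $1$ for $z\le R$ and to $0$ for $z\ge2R$. Then $\|j_R\|_{L^2}\ls R^{1/2}$ and $\|\mathsf Hj_R-f_0\|_{L^2}\ls R^{-3/2}$. So $\|w\|_{L^2}\ls\vs^{-1}R^{1/2}+R^{-3/2}$. Taking $R$ of order $\vs^{1/2}$ and using the spectral theorem, we find
\[
\|\mathsf H^{i/2}w\|_{L^2}\ls\vs^{-3/4-i/2}\qquad(\vs\ge1,\ i=0,1,2,3).
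\]
The bounds on $w$ and $w'$ in $L^2$ follow, and so does the pointwise bound for $0\le z\le\theta+2$. The inequality $\|\psi\|_{L^\infty}^2\ls\|\psi\|_{L^2}\|\psi'\|_{L^2}$, applied to $w'$ and $\mathsf Hw$, gives the bounds on $w'$ and $\partial_\vs w$ in $L^\infty$. For $w'$ we use $\mu w''=\varrho w-\varrho_0\mathsf Hw$.

On $z<0$, the function $C(2+\vs)^{-5/4}e^{\omega_sz/2}$ is a supersolution. The comparison principle gives the pointwise bounds on $w$ and $\bar w$ there. Finally $\partial_\vs\bar w=\int_{-\infty}^z(\mu w''-\varrho w)/\varrho_0$, and $\varrho_0$ is piecewise constant. Thus $|\partial_\vs\bar w|\ls\|w'\|_{L^\infty}+\|w\|_{L^1(-\infty,\theta)}\ls\kappa$.\qed

\end{document}
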